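\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\OT}{\overline\Omega_T}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{\bf A one-sided estimate of parabolic equations and a short proof of
global well-posedness for the thermistor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Yang proved that the degenerate thermistor problem is globally well
posed in Lipschitz domains of dimension two and three. We give a short proof
of their theorem, under weaker hypotheses on the conductivities. The tool is a
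one-sided estimate of parabolic equations with a nonnegative source: the drop
of the solution from one point to another is controlled by the mass of the
source in cylinders about the first point. Comparing a hot point with the
nearest point below a lower temperature level, we obtain an $L^\infty$ bound
directly. The proof uses no BMO estimate, no $A_2$ weights and no regularity
theory of degenerate equations.
\end{abstract}

\tableofcontents

\section{Introduction}

A thermistor is a conductor whose resistance changes with its temperature $u$.
An electric potential $\phi$ drives through it a divergence-free current
$-\sigma(u)\nabla\phi$, which releases the Joule heat
$\sigma(u)|\nabla\phi|^2$. If the conductor occupies a domain $\Omega$ and has
thermal conductivity $\kappa(u)$, then
\begin{align}
&\partial_tu-\nabla\cdot(\kappa(u)\nabla u)=\sigma(u)|\nabla\phi|^2,
\label{heat}\\
&-\nabla\cdot(\sigma(u)\nabla\phi)=0 \label{pot}
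\end{align}
in $\Omega\times(0,T)$. We prescribe
\begin{equation}\label{BC}
u=g,\quad \phi=h\quad\text{on }\partial\Omega\times(0,T),\qquad
u(\cdot,0)=u_0\quad\text{in }\Omega .
\end{equation}
The resistivity $1/\sigma(u)$ of a hot metal grows about linearly in $u$. Thus
(\ref{pot}) is not known to be uniformly elliptic until $u$ is known to be
bounded, while the usual bound for $u$ depends on uniform ellipticity.

When $\sigma$ lies between two positive constants, the problem is well
understood. Antontsev and Chipot \cite{AC} studied weak solutions and their
uniqueness, and Elliott and Larsson \cite{EL} constructed strong solutions in
two dimensions. H\"older continuous solutions in three dimensions are due to
Yuan and Liu \cite{YL}, with another proof by Yin \cite{Yin}.

For resistivities of power growth, global existence and uniqueness were proved
by Li and Yang \cite{LY}. They bound $u(\cdot,t)$ in BMO by Campanato
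iterations, and deduce from the John--Nirenberg inequality that $\sigma(u)$ is
an $A_2$ weight. The Fabes--Kenig--Serapioni theory then makes $\phi$ H\"older
continuous, a second set of Campanato estimates does the same for $u$, and a
regularization is removed by compactness. Xu \cite{Xu} later gave an approach
without weights, through exponential integrability, a level-set iteration,
$W^{2,p}$ estimates and continuation in time. It allows strongly oscillating
$\sigma$, but requires $\kappa\equiv1$, a $C^{1,1}$ boundary, smoother data and
a growth bound on $\sigma'$, so it does not cover the theorem of \cite{LY}. His
paper also reviews his earlier boundedness results, in which $\sigma$ tends to
zero and $\log\sigma$ is uniformly continuous.

In this paper we bound the temperature directly. Suppose that $u(z)\ge N$, and
let $z'$ be the nearest point at which $u\le N/2$, at parabolic distance $r$.
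Within distance $r$ of $z$, the conductivity truncated at the level $N$ varies
by a bounded factor. It may be very small, but (\ref{pot}) is unchanged when
$\sigma$ is multiplied by a constant. So De Giorgi's classical estimate applies
there, and the heat released near $z$ adds only a bounded amount to $u(z)$. Its
effect on $u(z')$ has the favorable sign and can be discarded. The heat
released farther away raises $u(z)$ and $u(z')$ equally, up to a bounded error.
Hence $N/2\le u(z)-u(z')\le C$, which fails for large $N$.

This comparison is the new step, and the other ingredients are known.
Splitting a source into dyadic shells is standard in potential theory; see
\cite{Adams,KM} for related estimates. The scale-invariant Caccioppoli bound on
the Joule heat is also the starting point of \cite{LY}. The passage from
H\"older continuity of $\phi$ to that of $u$ in the non-degenerate problem goes
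back to \cite{YL,Yin}, and our uniqueness proof is the energy argument of
\cite{AC}. As in \cite{LY,MMR}, the Sobolev regularity of the solution comes
from the linear $W^{1,q}$ theory of uniformly elliptic operators.

Section \ref{not} fixes the notations and Section \ref{main} states the
results. Section \ref{lin} proves the one-sided estimate, and ends with a short
proof of the linear BMO and H\"older estimates of \cite{LY}, which we do not
otherwise need. Section \ref{therm} treats the thermistor problem, and Section
\ref{concl} contains concluding remarks.

\section{Notations}\label{not}

Throughout, $\Omega\subset\R^n$ is a bounded domain which lies locally above
the graph of a Lipschitz function. We write $\Omega_T=\Omega\times(0,T]$ and
$\Gamma_T=\partial\Omega\times(0,T]$. The parabolic distance between $z=(x,t)$
and $z'=(x',t')$ is
$$
d(z,z')=\max\big(|x-x'|,\,|t-t'|^{1/2}\big).
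$$
For $z=(x,t)\in\OT$ and any $R>0$, let $B_R(x)$ be the open ball in $\R^n$, and
put
$$
D_R(x)=\Omega\cap B_R(x),\qquad Q_R(z)=\{z'\in\OT:\ d(z,z')<R\}.
$$
The scaled mass of a function $f$ about $z$ is
$$
\mu_f(z,R)=\frac1{R^n}\iint_{Q_R(z)}|f|\dd x\dd t .
$$
We denote by $[w]_{\alpha,Q}$ the $\alpha$-H\"older seminorm of $w$ on $Q$ with
respect to $d$. The norm of $C^{\alpha,\alpha/2}(Q)$ is
$\sup_Q|w|+[w]_{\alpha,Q}$. Lebesgue and Sobolev spaces are taken over $\Omega$
unless another set is shown, and $L^p(X)$ stands for $L^p((0,T);X)$.

\section{Main results}\label{main}

Let $A(x,t)$ be a measurable symmetric matrix with eigenvalues in $[K^{-1},K]$.
For $F\in L^2(H^{-1})$, let $S_AF\in L^2(H^1_0)\cap C([0,T];L^2)$ be the weak
solution $w$ of
\begin{equation}\label{linear}
\partial_tw-\nabla\cdot(A\nabla w)=F\ \text{ in }\Omega_T,\qquad
w=0\ \text{ on }\Gamma_T,\qquad w(\cdot,0)=0 .
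\end{equation}
Our first result concerns this linear problem.

\begin{theorem}[\bf One-sided estimate of parabolic equations]\label{oneside}
Let $0\le f\in L^\infty(L^m)$, where $\max(1,n/2)<m<\infty$. Then $w=S_Af$ is
continuous on $\OT$, and for any two points $z,z'\in\OT$ at distance
$r=d(z,z')>0$,
\begin{equation}\label{key}
w(z)-w(z')\le C\sum_{k\in\Z}\min(1,2^{-k\gamma})\,\mu_f(z,2^kr).
\end{equation}
The constants $C$ and $\gamma\in(0,1)$ depend only on $K$ and $\Omega$.
\end{theorem}

All the cylinders in (\ref{key}) are centered at $z$. No decay of $\mu_f$ at
$z'$ is required.

For the thermistor problem, we assume that
$\kappa,\sigma:(0,\infty)\to(0,\infty)$ are locally Lipschitz and satisfy the
following hypotheses.

\medskip\noindent
{\bf(A1)} The functions $\kappa$, $1/\kappa$ and $\sigma$ are bounded on
$[1,\infty)$.

\smallskip\noindent
{\bf(A2)} For some constant $\Lambda$, there are arbitrarily long compact
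intervals $I\subset(0,\infty)$ with $\max_I\sigma\le\Lambda\min_I\sigma$.
\medskip

In \cite{LY} the conductivities are smooth, $\kappa$ is as in (A1), and
$$
C_1+C_2s^\nu\le 1/\sigma(s)\le C_3+C_4s^\nu\qquad(s\ge1)
$$
with positive constants $\nu$ and $C_i$. Then (A1) holds, and so does (A2) with
$I=[N/2,N]$, $N\ge2$, and $\Lambda=\max(C_3/C_1,2^\nu C_4/C_2)$. The next
theorem therefore contains \cite[Theorem 3.2]{LY}.

\begin{theorem}[\bf Global well-posedness]\label{mainthm}
Let $n\in\{2,3\}$ and $q_0>n$, and assume {\rm(A1)--(A2)}. Let
$$
u_0\in W^{1,q_0},\qquad g,h\in L^\infty(W^{1,q_0}),\qquad
\partial_tg\in L^\infty(L^{q_0}),
$$
with $g(\cdot,0)=u_0$ on $\partial\Omega$. Suppose that $u_0$ and
$g|_{\Gamma_T}$ have positive lower bounds. Then
{\rm(\ref{heat})--(\ref{BC})} has exactly one weak solution such that
\begin{equation}\label{reg}
u\in C^{\alpha,\alpha/2}(\OT)\cap L^p(W^{1,q}),\qquad
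\partial_tu\in L^p(W^{-1,q}),\qquad \phi\in L^\infty(W^{1,q})
\end{equation}
for some $\alpha\in(0,1)$, some $q>n$ and every $p\in(1,\infty)$.
\end{theorem}

A weak solution is a pair with $u>0$ which satisfies (\ref{BC}), and for which
(\ref{heat}) and (\ref{pot}) hold against all test functions in $L^2(H^1_0)$.

\section{One-sided estimate of parabolic equations}\label{lin}

\subsection{Classical estimates}

We use four textbook facts about uniformly parabolic equations; see
\cite[Chapter III]{LSU} and \cite[Chapter VI]{Lieb}. The last three belong to
the De Giorgi--Nash--Moser theory. Except in (P2), the constants $C$ and
$\gamma\in(0,1)$ depend only on $K$ and $\Omega$.

\begin{itemize}
\item[\bf(P1)] If $f\ge0$, then $S_Af\ge0$. Moreover,
$$
\|S_Af\|_{L^\infty(L^1)}\le\|f\|_{L^1(\Omega_T)},\qquad
\|S_AF\|_{L^\infty(L^2)}\le C\|F\|_{L^2(H^{-1})} .
$$
(Test with $\max(-1,\min(w/\varepsilon,1))$, $\varepsilon\to0$, and with $w$,
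respectively.)

\item[\bf(P2)] For each $m>\max(1,n/2)$ there is $s\in[2,\infty)$ such that
$(f,\vec f)\mapsto S_A(f+\nabla\cdot\vec f)$ is a bounded map from
$L^s(L^m)\times L^{2s}(L^{2m})$ to $C(\OT)$.

\item[\bf(P3)] If $F$ vanishes in $Q_R(z)$, where $z=(x,t)\in\OT$ and $R>0$,
then $w=S_AF$ satisfies
$$
\sup_{Q_{R/2}(z)}|w|+R^\gamma[w]_{\gamma,Q_{R/2}(z)}
\le CR^{-n}\|w\|_{L^\infty(L^1(D_R(x)))} .
$$

\item[\bf(P4)] A solution $\psi$ of
$\partial_t\psi-\nabla\cdot(A\nabla\psi)=0$ lies between the infimum and the
supremum of its data on the parabolic boundary. For $0<\alpha\le\gamma/2$, its
$C^{\alpha,\alpha/2}(\OT)$ norm is at most $C_\alpha$ times the
$C^{\alpha,\alpha/2}$ norm of these data.
\end{itemize}

In (P3), the initial time is covered by extending $w$ by zero to $t<0$. The
estimate is invariant under parabolic scaling, and it involves $\Omega$ only
through a lower bound for $|B_R(y)\setminus\Omega|/R^n$, $y\in\partial\Omega$.
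A bounded Lipschitz domain has such a bound for all $R>0$, so the radius is
unrestricted.

\subsection{Proof of Theorem \ref{oneside}}\label{proofone}

Put $R_k=2^kr$ for $k\in\Z$. Let $f_k$ equal $f$ on the shell
$Q_{R_k}(z)\setminus Q_{R_k/2}(z)$ and zero elsewhere, and let $w_k=S_Af_k$.
The series $\sum f_k$ converges to $f$ in $L^s(L^m)$ for every finite $s$. By
(P2), $w$ is continuous and $w=\sum w_k$ uniformly on $\OT$.

By (P1), we have $w_k\ge0$ and $\|w_k\|_{L^\infty(L^1)}\le R_k^n\mu_f(z,R_k)$.
Since $f_k$ vanishes in $Q_{R_k/2}(z)$, (P3) gives
$$
w_k(z)+R_k^\gamma[w_k]_{\gamma,Q_{R_k/4}(z)}\le C\mu_f(z,R_k).
$$
For $k\le2$ we discard $w_k(z')\ge0$. For $k\ge3$ we use
$z'\in Q_{R_k/4}(z)$. This yields
$$
w_k(z)-w_k(z')\le
\begin{cases}
C\mu_f(z,R_k),&k\le2,\\
C2^{-k\gamma}\mu_f(z,R_k),&k\ge3 .
\end{cases}
$$
Summing over $k$ proves (\ref{key}).\qed

\subsection{BMO and H\"older estimates}

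The same shells also give the linear estimates of \cite[Theorem 3.1]{LY}. This
subsection is not used in the proof of Theorem \ref{mainthm}. Set
$$
M_\alpha=\sup_{z\in\OT,\ R>0}R^{-\alpha}
\Big(\mu_{f_0}(z,R)+\mu_{|\vec f|^2}(z,R)^{1/2}\Big),
$$
which combines the two Morrey norms appearing there. For $n\ge2$, small radii
alone give an equivalent quantity, because a large $Q_R$ is covered by $CR^2$
cylinders of fixed size. The $\overline{\rm BMO}$ norm of \cite{LY} is the
supremum of the mean oscillations of $u$ over small sets $D_R(x)$ with
$x\in\Omega$, plus the supremum of the means of $|u|$ over such sets with
$x\in\partial\Omega$.

\begin{proposition}
Let $\partial_tu-\nabla\cdot(A\nabla u)=f_0+\nabla\cdot\vec f$ in $\Omega_T$,
with boundary value $g$ and initial value $u_0$. Then
$$
\|u\|_{L^\infty(\overline{\rm BMO})}\le
C\big(M_0+\|u_0\|_{L^\infty}+\|g\|_{L^\infty(\Gamma_T)}\big).
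$$
If $g(\cdot,0)=u_0$ on $\partial\Omega$ and $0<\alpha\le\gamma/2$, then
$$
\|u\|_{C^{\alpha,\alpha/2}(\OT)}\le C_\alpha\big(M_\alpha
+\|u_0\|_{C^\alpha(\overline\Omega)}+\|g\|_{C^{\alpha,\alpha/2}(\Gamma_T)}\big).
$$
Apart from $\alpha$, the constants depend only on $K$ and $\Omega$.
\end{proposition}

\begin{proof}
By (P4) we may take $u_0=g=0$. We may also take $f_0$ and $\vec f$ bounded.
Indeed, truncation does not increase $M_\alpha$, and by (P1) the corresponding
solutions converge in $L^\infty(L^1)$. (This limit defines $u$ when $f_0$ is
merely integrable.)

Let $0\le\alpha\le\gamma/2$, and fix $z=(x,t)$ and $r>0$. Cut $f_0$ and
$\vec f$ along the shells of Section \ref{proofone}, so that $u=\sum w_k$
uniformly. By (P1) and the Cauchy--Schwarz inequality,
$\|w_k\|_{L^\infty(L^1(D_{R_k}(x)))}\le CM_\alpha R_k^{n+\alpha}$. Hence (P3)
gives
\begin{equation}\label{shell}
|w_k(z)|+R_k^\gamma[w_k]_{\gamma,Q_{R_k/4}(z)}\le CM_\alpha R_k^\alpha .
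\end{equation}
Let $u'=\sum_{k\le2}w_k$ and $u''=u-u'$. The data of $u'$ vanish outside
$Q_{4r}(z)$. Applying (P1) to $u'$ in the same way, and summing (\ref{shell})
over $k\ge3$, we get
$$
r^{-n}\|u'(\cdot,t)\|_{L^1(D_r(x))}+\osc_{Q_{2r}(z)}u''\le CM_\alpha r^\alpha .
$$
Since $u''(z)=0$ when $x\in\partial\Omega$, the case $\alpha=0$ is the BMO
estimate.

For $\alpha>0$, summing (\ref{shell}) over $k\le2$ gives
$|u'(z)|\le C_\alpha M_\alpha r^\alpha$. If $d(z,z')=r$, the data of $u'$
vanish outside $Q_{8r}(z')$, so cutting them along shells about $z'$ gives the
same bound for $|u'(z')|$. Thus $[u]_{\alpha,\OT}\le C_\alpha M_\alpha$. This
also bounds $\sup|u|$, since $u=0$ on $\Gamma_T$.
\end{proof}

\section{The degenerate thermistor problem}\label{therm}

We now prove Theorem \ref{mainthm}. We may assume $q_0<\infty$, and we put
$\delta=1-n/q_0$. The function $g$ is Lipschitz in time with values in
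$L^{q_0}$, so it is bounded in $W^{1,q_0}$ at every time. Replacing it by
$g+u_0-g(\cdot,0)$, which has the same lateral values, we may assume
$g(\cdot,0)=u_0$ in $\Omega$. Morrey's embedding and the inequality
$\|\varphi\|_{L^\infty}\le
C\|\varphi\|_{L^{q_0}}^{\delta}\|\varphi\|_{W^{1,q_0}}^{1-\delta}$ show that
$g\in C^{\delta,\delta/2}(\OT)$.

Let $c_0>0$ and $c_1$ be the minimum and the maximum of $g$ on the parabolic
boundary. By (A1), we can fix $K$ and $\sigma_1$ such that
$$
K^{-1}\le\kappa\le K,\qquad \sigma\le\sigma_1\qquad\text{on }[c_0,\infty).
$$

\subsection{Preliminaries}

Write $L_b=-\nabla\cdot(b\nabla\,\cdot\,)$ for a scalar coefficient $b$. The
first two lemmas are known linear results. They are used only qualitatively,
and none of their constants enters the bound for the temperature.

\begin{lemma}\label{iso}
There is $q\in(n,q_0]$ such that $L_b:W^{1,q}_0\to W^{-1,q}$ is an isomorphism
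for every positive $b\in C(\overline\Omega)$. Its inverse depends continuously
on $b$ in the operator norm.
\end{lemma}

\begin{proof}
For $n=2,3$, Jerison and Kenig \cite[Theorem 0.5]{JK} proved that
$-\Delta:W^{1,q}_0\to W^{-1,q}$ is an isomorphism for
$2\le q<3+\varepsilon(\Omega)$. Fix such a $q$ in $(n,q_0]$. Choose a positive
$\theta\in C^\infty(\overline\Omega)$ with $b\theta$ so uniformly close to $1$
that $L_{b\theta}$ is an isomorphism too. In the identity
$$
L_b(\theta w)=L_{b\theta}w-\nabla\cdot(bw\nabla\theta),
$$
the last term is a compact operator of $w$. So $L_b$ is Fredholm of index zero,
and it is injective by coercivity on $H^1_0$. Finally, both $b\mapsto L_b$ and
inversion are continuous.
\end{proof}

We keep this $q$ from now on. Since $q>n$, we have
$L^{q/2}\subset W^{-1,q}\subset H^{-1}$.

\begin{lemma}\label{maxreg}
Let $a\in C(\OT)$ be positive and let $2\le p<\infty$. If
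$F\in L^p(W^{-1,q})$, then $S_aF\in L^p(W^{1,q}_0)$ and
$\partial_tS_aF\in L^p(W^{-1,q})$.
\end{lemma}

\begin{proof}
By Lemma \ref{iso}, the operators $L_{a(\cdot,t)}$ on $W^{-1,q}$ have the
common domain $W^{1,q}_0$. Each of them has maximal $L^p$ regularity, that is,
the assertion holds when the coefficient is frozen in time; see
\cite[Section 5]{HR} or \cite[Section 11]{ABHR}. This property passes from the
individual operators to any family with a common domain which is norm
continuous on $[0,T]$ \cite[Theorem 2.5]{PS}.
\end{proof}

For a positive $b\in C(\OT)$, define the potential and its Joule heat by
\begin{equation}\label{phif}
\phi(t)=h(t)+L_{b(t)}^{-1}\nabla\cdot\big(b(t)\nabla h(t)\big),\qquad
f=b|\nabla\phi|^2 .
\end{equation}
Then $L_b\phi=0$ in $\Omega$ and $\phi=h$ on $\partial\Omega$ for almost every
$t$. By Lemma \ref{iso}, $\phi\in L^\infty(W^{1,q})$ and
$f\in L^\infty(L^{q/2})$.

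\begin{lemma}\label{joule}
Let $0<b\le\sigma_1$, $z\in\OT$ and $0<r\le\diam\Omega$. If
$\sup_{Q_r(z)}b\le\Lambda\inf_{Q_r(z)}b$, then
$$
\mu_f(z,R)\le C\min(1,R/r)^\beta\qquad\text{for all }R>0 .
$$
The constants $C$ and $\beta\in(0,\delta]$ depend only on $\Lambda$,
$\sigma_1$, $\Omega$, $q_0$ and $\|h\|_{L^\infty(W^{1,q_0})}$.
\end{lemma}

\begin{proof}
Write $z=(x,t_0)$ and $\omega=\min(1,R/r)$. All balls below are centered at
$x$. For almost every $t\in(0,T)$ with $|t-t_0|<R^2$, we have
\begin{equation}\label{oscphi}
\osc_{D_{2R}}\phi(\cdot,t)\le C\omega^\beta
\end{equation}
with some $\beta\in(0,\delta]$. If $R\ge r/2$, this is the maximum principle
$|\phi|\le\|h\|_{L^\infty(\Omega_T)}$. If $R<r/2$, then
$D_r\times\{t\}\subset Q_r(z)$, so a constant multiple of $b(\cdot,t)$ takes
values in $[1,\Lambda]$ on $D_r$. In this case (\ref{oscphi}) is De Giorgi's
estimate in $D_r$ for a bounded solution with $C^\delta$ values on
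$\partial\Omega$ \cite[Theorems 8.22, 8.27 and 8.29]{GT}.

The inequalities of Morrey and H\"older, together with $n\ge2$ and
$r\le\diam\Omega$, give
\begin{equation}\label{osch}
\Big(\osc_{D_{2R}}h\Big)^2+R^{2-n}\int_{D_{2R}}|\nabla h|^2\dd x
\le C\min(1,R)^{2\delta}\le C\omega^{2\beta}.
\end{equation}
Take $\zeta\in C_c^\infty(B_{2R})$ with $0\le\zeta\le1$, $\zeta=1$ on $B_R$ and
$|\nabla\zeta|\le2/R$. Let $\lambda=0$ if $B_{2R}$ meets $\partial\Omega$, and
$\lambda=(\phi-h)(x,t)$ otherwise. In both cases $\zeta^2(\phi-h-\lambda)$
belongs to $H^1_0$, and $|\phi-h-\lambda|\le C\omega^\beta$ on $D_{2R}$ by
(\ref{oscphi}) and (\ref{osch}). Testing $L_b\phi=0$ with this function and
using the Cauchy--Schwarz inequality, we find
$$
\int_\Omega\zeta^2b|\nabla\phi|^2\dd x
\le\sigma_1\int_\Omega\big|\zeta\nabla h-2(\phi-h-\lambda)\nabla\zeta\big|^2\dd x
\le CR^{n-2}\omega^{2\beta}.
$$
Integration over a time interval of length at most $2R^2$ proves the lemma.
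\end{proof}

\subsection{Construction of truncated solutions}

Fix $N>c_1$, and let $X=\{v\in C(\OT):c_0\le v\le N\}$. Given $v\in X$, put
$a=\kappa(v)$ and $b=\sigma(v)$, define $\phi$ and $f$ by (\ref{phif}), and set
\begin{equation}\label{defu}
u=\psi+S_af,\qquad
\psi=g+S_a\big(\nabla\cdot(a\nabla g)-\partial_tg\big).
\end{equation}
Thus $u$ solves $\partial_tu+L_au=f$ with the data (\ref{BC}), and $\psi$
solves the homogeneous equation with the same data. By (P1) and (P4),
\begin{equation}\label{psi}
c_0\le\psi\le c_1,\qquad u\ge c_0 .
\end{equation}

\begin{proposition}\label{fixed}
There is $v\in X$ such that $v=\min(u,N)$, and $u\in C^{\alpha,\alpha/2}(\OT)$
for some $\alpha\in(0,1)$.
\end{proposition}

\begin{proof}
Lemma \ref{joule} applies at every $z$, with $r=\diam\Omega$ and with
$\max_{[c_0,N]}\sigma/\min_{[c_0,N]}\sigma$ in place of $\Lambda$. Taking
$\alpha=\min(\beta,\gamma/2)$, we get $\mu_f(z,R)\le C_NR^\alpha$ for all $z$
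and $R$. Theorem \ref{oneside}, used for both orders of the two points, gives
$$
[S_af]_{\alpha,\OT}\le C_N\sum_{k\in\Z}\min(1,2^{-k\gamma})2^{k\alpha}<\infty .
$$
As $S_af$ vanishes on $\Gamma_T$ and $\psi$ is controlled by (P4), the function
$u$ is bounded in $C^{\alpha,\alpha/2}(\OT)$ independently of $v$. Hence
$v\mapsto\min(u,N)$ maps the closed convex set $X$ into a compact subset of
itself.

To check continuity, let $v_j\to v$ in $X$. By Lemma \ref{iso} and the
compactness of $[0,T]$, we have $L_{b_j(t)}^{-1}\to L_{b(t)}^{-1}$ uniformly in
$t$. So $f_j\to f$ in $L^\infty(L^{q/2})$, and by (P1)
$$
u_j-u=S_{a_j}\big(f_j-f+\nabla\cdot((a_j-a)\nabla u)\big)\to0
\quad\text{in }L^\infty(L^2).
$$
The H\"older bound makes this convergence uniform. Schauder's fixed point
theorem now provides $v$.
\end{proof}

\subsection{Existence of solution}

We show that the truncation is inactive for a suitable $N$. Let
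$I=[N-\ell,N]$ be one of the intervals in (A2). After removing its part below
$c_1$, we may assume that $N-\ell\ge c_1$, and its length $\ell$ can still be
taken as large as we wish. Let $v$ and $u$ be given by Proposition \ref{fixed}
for this $N$.

Suppose that $u(z)\ge N$ at some $z\in\OT$. The compact set $\{u\le N-\ell\}$
contains $\partial\Omega\times[0,T]$ and does not contain $z$. Let $z'$ be a
point of this set nearest to $z$, so that $r=d(z,z')$ satisfies
$0<r\le\diam\Omega$. On $Q_r(z)$ the function $v=\min(u,N)$ takes values in
$I$, and therefore
$$
\sup_{Q_r(z)}\sigma(v)\le\Lambda\inf_{Q_r(z)}\sigma(v).
$$
By (\ref{defu}), (\ref{psi}), Theorem \ref{oneside} and Lemma \ref{joule},
\begin{equation}\label{bound}
\ell\le u(z)-u(z')\le c_1+C\sum_{k\le0}2^{k\beta}+C\sum_{k>0}2^{-k\gamma}=:C_* .
\end{equation}
The constant $C_*$ depends only on $c_1$, $K$, $\sigma_1$, $\Omega$, $q_0$,
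$\|h\|_{L^\infty(W^{1,q_0})}$ and the constant $\Lambda$ of (A2). It does not
depend on $I$.

Choose $I$ with $\ell>C_*$. Then (\ref{bound}) is impossible, so $u<N$
everywhere and $v=u$. Thus $(u,\phi)$ is a weak solution of
(\ref{heat})--(\ref{BC}), with $u\in C^{\alpha,\alpha/2}(\OT)$ and
$\phi\in L^\infty(W^{1,q})$. Finally, $u-g=S_aF$, where $a=\kappa(u)$ is
continuous and
$$
F=f+\nabla\cdot(a\nabla g)-\partial_tg\in L^\infty(W^{-1,q}).
$$
Lemma \ref{maxreg} gives the rest of (\ref{reg}) for all $2\le p<\infty$, and
hence for all $1<p<\infty$.

\subsection{Uniqueness of solution}

Let $(u_1,\phi_1)$ and $(u_2,\phi_2)$ be weak solutions satisfying (\ref{reg}),
and let $q>n$ now be the smaller of their two exponents. Both temperatures take
values in a compact subinterval of $(0,\infty)$, on which $\kappa$ and $\sigma$
are Lipschitz and bounded below by some $c>0$. Put
$$
\bar u=u_1-u_2,\qquad\bar\phi=\phi_1-\phi_2,\qquad
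G=|\nabla u_2|+|\nabla\phi_1|+|\nabla\phi_2| .
$$
Testing the difference of the potential equations with $\bar\phi$ gives
\begin{equation}\label{diffphi}
\|\nabla\bar\phi\|_{L^2}\le C\|G\bar u\|_{L^2}
\end{equation}
for almost every $t$. The two Joule terms differ by at most
$C(G^2|\bar u|+G|\nabla\bar\phi|)$. Testing the difference of the heat
equations with $\bar u$ and using (\ref{diffphi}), we obtain
$$
\frac12\frac{\rm d}{{\rm d}t}\|\bar u\|_{L^2}^2+c\|\nabla\bar u\|_{L^2}^2
\le C\|G\bar u\|_{L^2}\|\nabla\bar u\|_{L^2}+C\|G\bar u\|_{L^2}^2
\le\frac c2\|\nabla\bar u\|_{L^2}^2+C\|G\bar u\|_{L^2}^2 .
$$
By the inequalities of H\"older, Gagliardo--Nirenberg and Young,
$$
\|G\bar u\|_{L^2}^2
\le C\|G\|_{L^q}^2\|\bar u\|_{L^2}^{2-2n/q}\|\nabla\bar u\|_{L^2}^{2n/q}
\le\varepsilon\|\nabla\bar u\|_{L^2}^2
+C_\varepsilon\|G\|_{L^q}^{2q/(q-n)}\|\bar u\|_{L^2}^2 .
$$
For small $\varepsilon$ the gradient term is absorbed. The function
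$\|G\|_{L^q}^{2q/(q-n)}$ is integrable in time by (\ref{reg}), and
$\bar u(\cdot,0)=0$. Gronwall's lemma gives $\bar u=0$, and then $\bar\phi=0$
by (\ref{diffphi}). This completes the proof of Theorem \ref{mainthm}.\qed

\section{Conclusions}\label{concl}

We have derived the well-posedness theorem of Li and Yang from the theory of
uniformly elliptic and parabolic equations. Because the Joule heat is
nonnegative, the bound for the temperature needs continuity of the potential
only near a hot point, where the conductivity is comparable to a constant. The
resulting bound depends on $T$ only through $c_0$, $c_1$ and
$\|h\|_{L^\infty(W^{1,q_0})}$. Power growth of the resistivity plays no role
beyond (A2), which also admits conductivities such as $1/\log(2+s)$ and
$e^{-\sqrt s}$.

\begin{thebibliography}{99}

\bibitem{Adams} D.~R. Adams, A note on Riesz potentials, {\it Duke Math. J.} 42
(1975), 765--778.

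\bibitem{AC} S.~N. Antontsev and M. Chipot, The thermistor problem: existence,
smoothness, uniqueness, blowup, {\it SIAM J. Math. Anal.} 25 (1994),
1128--1156.

\bibitem{ABHR} P. Auscher, N. Badr, R. Haller-Dintelmann and J. Rehberg, The
square root problem for second-order, divergence form operators with mixed
boundary conditions on $L^p$, {\it J. Evol. Equ.} 15 (2015), 165--208.

\bibitem{EL} C.~M. Elliott and S. Larsson, A finite element model for the
time-dependent Joule heating problem, {\it Math. Comp.} 64 (1995), 1433--1453.

\bibitem{GT} D. Gilbarg and N.~S. Trudinger, {\it Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HR} R. Haller-Dintelmann and J. Rehberg, Maximal parabolic regularity
for divergence operators including mixed boundary conditions, {\it J.
Differential Equations} 247 (2009), 1354--1396.

\bibitem{JK} D. Jerison and C.~E. Kenig, The inhomogeneous Dirichlet problem in
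Lipschitz domains, {\it J. Funct. Anal.} 130 (1995), 161--219.

\bibitem{KM} T. Kuusi and G. Mingione, Universal potential estimates, {\it J.
Funct. Anal.} 262 (2012), 4205--4269.

\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva, {\it
Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LY} B. Li and C. Yang, Uniform BMO estimate of parabolic equations and
global well-posedness of the thermistor problem, {\it Forum Math. Sigma} 3
(2015), e26. Theorem numbers refer to arXiv:1304.3797.

\bibitem{Lieb} G.~M. Lieberman, {\it Second Order Parabolic Differential
Equations}, World Scientific, 1996.

\bibitem{MMR} H. Meinlschmidt, C. Meyer and J. Rehberg, Optimal control of the
thermistor problem in three spatial dimensions, arXiv:1603.04305.

\bibitem{PS} J. Pr\"uss and R. Schnaubelt, Solvability and maximal regularity
of parabolic evolution equations with coefficients continuous in time, {\it J.
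Math. Anal. Appl.} 256 (2001), 405--430.

\bibitem{Xu} X. Xu, Regularity results for a nonlinear elliptic-parabolic
system with oscillating coefficients, {\it Anal. Theory Appl.} 37 (2021),
541--556.

\bibitem{Yin} H.-M. Yin, $L^{2,\mu}(Q)$-estimates for parabolic equations and
applications, {\it J. Partial Differential Equations} 10 (1997), 31--44.

\bibitem{YL} G. Yuan and Z. Liu, Existence and uniqueness of the $C^\alpha$
solution for the thermistor problem with mixed boundary value, {\it SIAM J.
Math. Anal.} 25 (1994), 1157--1166.

\end{thebibliography}

\end{document}
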